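\documentclass[aps,prb,reprint,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,braket,hyperref}
\newcommand{\irm}{\mathrm{i}}
\newcommand{\erm}{\mathrm{e}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\HSK}{H_{\mathrm{SK}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\erf}{erf}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Thermal sampling of the Sherrington-Kirkpatrick model by diabatic quantum annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fast quantum anneal produces a thermal distribution to leading order in the annealing time. We determine where this relation ends for the Sherrington-Kirkpatrick model with $N$ spins and couplings $\pm1$, and show how to go beyond it. For the linear ramp, we resum the short-time expansion on the scale $T\sim N^{-1/2}$ and obtain the limiting distance to the closest thermal distribution. It is nonzero already at inverse temperatures $\beta\sim1/N$. We then construct a schedule for the same Hamiltonian that reaches $\beta=b/\sqrt N$, where the energy is a finite fraction of the ground state energy. The schedule has polynomial duration and does not depend on the instance. For even $N$ and $b<1/4$, it prepares the coherent Boltzmann state of almost all instances with any prescribed inverse-polynomial error. For Gaussian couplings and pulses of either sign, the construction applies to all $N$ and, combined with a recent classical mixing estimate, to the entire paramagnetic phase $b<1$.
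\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Quantum annealing began as an optimization method~\cite{kadowaki}, in which a transverse field is gradually traded for an Ising Hamiltonian. If this happens too quickly for the adiabatic theorem to apply, the final measurement returns a broad distribution, which may be useful in its own right. Rakcheev and L\"auchli~\cite{rakcheev} studied this regime for the Sherrington-Kirkpatrick (SK) model. They found that a linear ramp of duration $T$ yields a configuration $z$ of energy $E(z)$ with probability
\begin{equation}\label{eq:first}
\rho_z=2^{-N}\left[1-\frac{T^2}{3}E(z)+O(T^4)\right],
\end{equation}
which matches a high-temperature expansion with $\beta=T^2/3$. They also anticipated that the range of validity shrinks with the system size. Gyhm \emph{et al.}~\cite{gyhm} extended the first-order calculation to general schedules and proposed diabatic annealing as a Boltzmann sampler. Approximately thermal distributions have also been reported for the quantum approximate optimization algorithm (QAOA)~\cite{farhi,diez,lotshaw,pelofske}.

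The question is then how cold such a sampler can be. Typical energies are of order $N$, so a first-order expansion needs $\beta\ll1/N$, where the thermal distribution is itself almost uniform. Ref.~\cite{gyhm} notes that there is no guarantee once the thermal energy grows with the system size, and suggests resummation and better schedules as possible remedies. Other results do not close this gap. QAOA approaches the ground state energy per spin of the Gaussian SK model~\cite{openai}, but this concerns one expectation value and not the distribution. Boltzmann states can be prepared adiabatically with a parent Hamiltonian~\cite{henley,somma,wild}, whose many-spin interactions an annealer does not have. Universality results for global control use Ising Hamiltonians built for that purpose~\cite{lloyd18,werner}. Finally, the two QAOA Hamiltonians generate a very large Lie algebra for almost all MaxCut instances~\cite{mao}, but this alone does not bound the time needed to reach a given state.

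In this article, we carry out both remedies, with proofs. We first resum Eq.~\eqref{eq:first} and show that the short ramp stops being thermal at $T\sim N^{-1/2}$, corresponding to $\beta\sim1/N$. Our main result is that a nonmonotonic schedule reaches $\beta\sim1/\sqrt N$, the scale of the spin glass transition, in polynomial time and with vanishing error in total variation. It uses only the transverse field and the SK Hamiltonian, needs no additional spins, and is the same for all instances. To our knowledge, it is the first guarantee of this kind for either quantum annealing or QAOA.

Secs.~\ref{sec:methods} and~\ref{sec:model} introduce the annealing methods and the model. The linear ramp is treated in Sec.~\ref{sec:short} and the new schedule in Sec.~\ref{sec:thermal}. The longer derivations are given in the appendices.

We set $\hbar=k_B=1$. The symbol $\Ex$ denotes a disorder average unless stated otherwise, $\braket{\cdot}_\beta$ is a thermal average, and $C$ stands for positive constants independent of $N$. Distances between distributions are measured by $\dtv(\rho,\mu)=\frac12\sum_z|\rho_z-\mu_z|$.

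\section{\label{sec:methods}Annealing methods}
\subsection{Quantum annealing}
The system starts in the $x$-polarized state and evolves with
\begin{equation}\label{eq:H}
H(s)=-(1-s)X+s\HSK,\qquad X=\sum_i\sigma^x_i ,
\end{equation}
where $\HSK=\sum_{i<j}J_{ij}\sigma^z_i\sigma^z_j$ and $0\le s(t)\le1$. We write $\Psi$ for the final state and $\rho_z=|\braket{z|\Psi}|^2$. The \emph{linear ramp} is $s=t/T$.

A \emph{pulse} is one of the unitaries $\erm^{\irm\theta X}$ and $\erm^{-\irm\theta\HSK}$ with real $\theta$, so a sequence of pulses is a QAOA circuit. For $J_{ij}=\pm1$, both generators have integer spectrum and $\theta$ only matters modulo $2\pi$. Any sequence of $p$ pulses is then realized by Eq.~\eqref{eq:H} with $s(t)\in\{0,1\}$ in a time of at most $2\pi p$.

It is convenient to define
\begin{equation}
u_{ij}=J_{ij}z_iz_j,\qquad a_i=\sum_{j\ne i}u_{ij},
\end{equation}
which we also regard as diagonal operators. Then $\sum_ia_i=2E(z)$. We write $z^i$ and $z^{ij}$ for $z$ with the indicated spins flipped, so that $E(z^i)-E(z)=-2a_i$.

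\subsection{Simulated annealing}
The Boltzmann distribution $\mu_\beta(z)\propto\erm^{-\beta E(z)}$ is stationary under Glauber dynamics, in which spin $i$ flips at rate $(1+\tanh\beta a_i)/2$. We denote the corresponding semigroup by $P_t$ and its Dirichlet form by $\mathcal E(f)=\sum_i\braket{\Var(f\,|\,z_j,\,j\neq i)}_\beta$. The only dynamical quantity we need is the equilibrium autocorrelation of the energy,
\begin{equation}
\Gamma_\beta(t)=\braket{E\,P_tE}_\beta-\braket{E}_\beta^2=\Var(P_{t/2}E).
\end{equation}

The coherent Boltzmann state has amplitudes $\psi_\beta(z)=\sqrt{\mu_\beta(z)}$, and $\psi_0$ is the initial state of the annealer. Its parent Hamiltonian~\cite{henley,somma,wild} is
\begin{equation}\label{eq:K}
K_\beta=\frac12\sum_i\left[1+\tanh(\beta a_i)-\sigma^x_i\,\mathrm{sech}(\beta a_i)\right].
\end{equation}
Since $\psi_\beta(z^i)=\erm^{\beta a_i}\psi_\beta(z)$, we have for any function $f$
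\begin{equation}\label{eq:sim}
\erm^{-tK_\beta}(\psi_\beta f)=\psi_\beta\,P_tf .
\end{equation}
In particular, $K_\beta\ge0$ and $K_\beta\psi_\beta=0$.

\section{\label{sec:model}Model and instances}
\subsection{Sherrington-Kirkpatrick model}
The couplings $J_{ij}=J_{ji}$ are independent, with $J_{ii}=0$. They are either \emph{bimodal}, i.e., $\pm1$ with equal probability as in Ref.~\cite{rakcheev}, or standard \emph{Gaussian}. With this normalization, the natural temperature variable is $b=\beta\sqrt N$ and the transition lies at $b=1$. For $b<1$, the mean energy is $-\frac b2N^{3/2}$ to leading order~\cite{alr}, and the ground state energy is also of order $N^{3/2}$. We use the standard facts that, for every fixed $\eta>0$, the operator norm obeys $\|J\|\le(2+\eta)\sqrt N$ except with exponentially small probability, and that $\|J\|/\sqrt N$ has bounded moments~\cite{agz}.

\subsection{Instances}
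For bimodal couplings and even $N$, we divide the spins into nested classes. At level $0$ there is a single class. A class $\Cl$ of level $k$ is split into two classes of level $k+1$ according to the signs
\begin{equation}\label{eq:chi}
\chi_i=\prod_{l\in\Cl\setminus\{i\}}J_{il},\qquad i\in\Cl .
\end{equation}
Because $\prod_{i\in\Cl}\chi_i=1$, all classes have even size. This is the splitting by degree parity used in Ref.~\cite{mao}, applied to the graph of negative bonds. Let $H_k$ be the part of $\HSK$ that contains only the bonds within classes of level $k$, so that $H_0=\HSK$.

Given a fixed integer $r$, we call a bimodal instance \emph{regular} if, in each split up to level $r$, both parts contain at least a third of the class. We call a Gaussian instance regular if $\sum_j|J_{ij}|\le N$ for all $i$. In both cases, regular instances satisfy $|a_i|\le N$ and $|E|\le N^2/2$. The following lemma is proven in Appendix~\ref{app:classes}.

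\begin{lemma}\label{lem:classes}
An instance is regular except with probability exponentially small in $N$. Moreover, for bimodal couplings and even $N$, the unitary $\erm^{-\irm\theta H_k}$ equals a product of $O(4^k)$ pulses whose angles do not depend on $J$.
\end{lemma}

The second statement means that the annealer can switch off all bonds between classes, although we never learn what the classes are.

\section{\label{sec:short}Short-time distribution}
The local fields are of order $\sqrt N$, which suggests the scaling $T=\tau/\sqrt N$. We define
\begin{align}
\ell(x)&=-2\tau\int_0^1(1-s)\sin(\tau s^2x)\,\drm s,\\
\lambda_*&=4\tau^2\int_0^1(1-s)s^2\erm^{-\tau^2s^4/2}\,\drm s,\\
\Omega&=4\tau^2\int_0^1\!\!\int_0^1(1-s)(1-s')\,\erm^{-\tau^2(s^4+s'^4)/2}\nonumber\\
&\qquad\times\left[\sinh(\tau^2s^2s'^2)-\tau^2s^2s'^2\right]\drm s\,\drm s' .
\end{align}

\begin{theorem}\label{thm:ramp}
Consider bimodal couplings and the linear ramp with $T=\tau/\sqrt N$ for fixed $\tau>0$. There are constants $c_N$ such that
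\begin{equation}\label{eq:resum}
\tilde\rho_z=\frac{c_N}{2^N}\exp\left[\frac1{\sqrt N}\sum_i\ell\left(\frac{a_i}{\sqrt N}\right)\right]
\end{equation}
satisfies $\Ex\sum_z|\rho_z-\tilde\rho_z|\to0$ as $N\to\infty$. If $\beta_N$ is deterministic and $N\beta_N\to\lambda\in[-\infty,\infty]$, then
\begin{equation}\label{eq:tv}
\Ex\,\dtv(\rho,\mu_{\beta_N})\to\erf\sqrt{\frac{\Omega}{8}+\frac{(\lambda-\lambda_*)^2}{16}} .
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:short}. Linearizing the sine in $\ell$ turns the exponent of Eq.~\eqref{eq:resum} into $-T^2E/3$, so Eq.~\eqref{eq:first} is recovered. The best inverse temperature is
\begin{equation}
\frac{\lambda_*}{N}=\frac{T^2}{3}-\frac{NT^4}{28}+\dots
\end{equation}
The nonlinear part of $\ell$ cannot be absorbed into a temperature and leaves the distance $\erf\sqrt{\Omega/8}$. This is positive for every $\tau>0$, with $\Omega\simeq\tau^8/4704$ at small $\tau$. The substitution $s\to s/\sqrt\tau$, $s'\to s'/\sqrt\tau$ shows that $\Omega\ge\tau/C$ at large $\tau$, so the distance tends to one.

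The thermal window of the short ramp therefore closes at $T\sim N^{-1/2}$, which confirms and quantifies the expectation of Ref.~\cite{rakcheev}. The theorem makes no statement about much longer ramps.

\section{\label{sec:thermal}Thermal sampling}
\subsection{Result}
We now allow the schedule to be nonmonotonic and consider two cases:
\begin{enumerate}
\item[(a)] bimodal couplings and even $N$;
\item[(b)] Gaussian couplings and any $N$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Fix $b>0$, $\kappa\ge0$ and $c>0$, and let $\beta=b/\sqrt N$. In each case there is a pulse sequence depending only on $N,b,\kappa,c$, whose length and angles are bounded by a polynomial in $N$, with the following property. For large $N$ and with probability at least $1-N^{-c}$ over the couplings,
\begin{align}
\dtv(\rho,\mu_\beta)&\le\min_\vartheta\|\Psi-\erm^{\irm\vartheta}\psi_\beta\|\nonumber\\
&\le N^{-c}+\frac12\int_0^\beta\sqrt{\Gamma_{\beta'}(N^\kappa)}\,\drm\beta' .\label{eq:main}
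\end{align}
In case (a), the sequence is a schedule $s(t)\in\{0,1\}$ of polynomial duration for Eq.~\eqref{eq:H}.
\end{theorem}

The theorem holds at every $b$. It says that the annealer is an accurate Boltzmann sampler whenever the energy decorrelates sufficiently, in polynomial time, under classical Glauber dynamics at all higher temperatures. Known classical estimates then give the following.

\begin{corollary}\label{cor}
Let $b<1/4$ in case (a) or $b<1$ in case (b), and fix $c>0$. For large $N$, an instance-independent pulse sequence of polynomial length prepares $\psi_\beta$ up to a phase, and thus samples $\mu_\beta$, with error at most $N^{-c}$ and with probability at least $1-N^{-c}$ over the couplings.
\end{corollary}

\subsection{\label{ssec:constr}Construction}
The plan is to synthesize $K_{\beta'}$ from pulses and to raise $\beta'$ slowly. The first ingredient is the rotated transverse field
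\begin{equation}
X(t)=\erm^{\irm t\HSK}X\erm^{-\irm t\HSK}=\sum_i\sigma_i^x\,\erm^{-2\irm ta_i}.
\end{equation}
The combination $X(t)+X(-t)=2\sum_i\sigma^x_i\cos(2ta_i)$ supplies the off-diagonal part of Eq.~\eqref{eq:K} by Fourier synthesis. For the diagonal part, we use the Hermitian operator
\begin{equation}
D(t)=\frac1{2\irm}[X(t),X].
\end{equation}
Terms in which the same spin is flipped twice give
\begin{equation}\label{eq:diag}
\braket{z|D(t)|z}=\sum_i\sin(2ta_i),
\end{equation}
which is what we need. All other nonzero matrix elements connect $z$ to some $z^{ij}$ and have modulus at most $2$. Removing these double flips is the main difficulty.

We suppress them by averaging over diagonal unitaries, as in dynamical decoupling~\cite{viola}. With $\theta=\pi/(4N)$, let
\begin{equation}
\mathcal T[O]=\frac1{Q^{r+1}}\sum_{q}W_qOW_q^\dagger,\quad W_q=\prod_{k=0}^r\erm^{-\irm q_k\theta H_k},
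\end{equation}
where each $q_k$ runs from $0$ to $Q-1$. The average leaves diagonal elements unchanged. It multiplies the element between $z$ and $z^{ij}$ by a factor of modulus
\begin{equation}
w_{ij}(z)=\prod_{k=0}^r\left|\frac1Q\sum_{q=0}^{Q-1}\erm^{-\irm q\theta\Delta_k}\right| ,
\end{equation}
where $\Delta_k$ is the change of $H_k$ under the double flip. For regular instances, $|\Delta_k|\le4N$.

In case (b), the spectrum is generic and it suffices to take $r=0$ and large $Q$. In case (a), the energies are integers and many double flips conserve $\HSK$ exactly, so this fails however large $Q$ is. Here we take $Q=8N$ and large $r$, using Lemma~\ref{lem:classes} to implement $W_q$. Then $w_{ij}=1$ if $\Delta_0=\dots=\Delta_r=0$, and $w_{ij}=0$ otherwise. Such simultaneous resonances exist, but they have little thermal weight.

\begin{lemma}\label{lem:res}
Let $1_{\rm reg}$ be the indicator of regular instances. Uniformly in $i\ne j$ and $0\le\beta'\le b/\sqrt N$,
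\begin{equation}
\Ex\left[1_{\rm reg}\braket{w_{ij}^2}_{\beta'}\right]\le
\begin{cases}CN^{1-r/4}&\text{in case (a)},\\ C\sqrt{N/Q}&\text{in case (b)},\end{cases}
\end{equation}
where $C$ depends only on $b$ and $r$.
\end{lemma}

This is proven in Appendix~\ref{app:res}. The right-hand side can be made smaller than any fixed power of $N$ while $Q^{r+1}$ remains polynomial.

To assemble $K_{\beta'}$ for $\beta'\le1$, we extend $\tanh(\beta'a)$ and $\mathrm{sech}(\beta'a)$ from $[-N,N]$ to functions of period $4N$ by reflection at $\pm N$. The extensions keep their parity, are bounded by one, and have Lipschitz constant at most one. Their Fej\'er sums of order $n$,
\begin{equation*}
\sum_{m=1}^n\alpha_m\sin(2t_ma),\quad\sum_{m=0}^n\gamma_m\cos(2t_ma),\quad t_m=\frac{\pi m}{4N},
\end{equation*}
therefore have uniform error at most $CN\ln n/n$. The coefficients are bounded by $2$ and their derivatives in $\beta'$ by $2N$. We define
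\begin{align}
\tilde K_{\beta'}={}&\frac N2+\frac12\sum_m\alpha_m\mathcal T[D(t_m)]\nonumber\\
&-\frac14\sum_m\gamma_m\left[X(t_m)+X(-t_m)\right].\label{eq:Kt}
\end{align}
For regular instances, $\tilde K_{\beta'}=K_{\beta'}+M_1+M_2$, where $M_1$ is the Fourier error, $M_2$ contains only double flips, and
\begin{equation}\label{eq:M}
\|M_1\|\le CN^2\frac{\ln n}{n},\quad|\braket{z^{ij}|M_2|z}|\le2n\,w_{ij}(z).
\end{equation}

The schedule is a product formula for the evolution under $\tilde K_{vt}$ with a small rate $v$. Since $M_2$ need not be small in operator norm, we cannot invoke a spectral gap of $\tilde K$. Instead, Appendix~\ref{app:err} follows a trial state whose amplitudes never exceed twice those of $\psi_{\beta'}$, so that Lemma~\ref{lem:res} controls the error. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Temperature range}
To prove Corollary~\ref{cor}, we apply Theorem~\ref{thm:main} with $\kappa=2$ and with $c+1$ in place of $c$, and bound the integral.

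Eldan, Koehler and Zeitouni~\cite{ekz} showed that a distribution proportional to $\exp(z^TAz/2)$ with $0\le A<1$ satisfies $(1-\|A\|)\Var f\le\mathcal E(f)$. We may take $A=\beta'(\|J\|-J)$, which has norm at most $2\beta'\|J\|$. For $b<1/4$, except with exponentially small probability, the Glauber gap is thus at least $1/C$ for all $\beta'\le\beta$. Hence $\Gamma_{\beta'}(t)\le N^4\erm^{-t/C}$ for regular instances, and the integral is exponentially small. This settles $b<1/4$ in both cases.

For Gaussian couplings, Du \emph{et al.}~\cite{du} prove a weak Poincar\'e inequality (see also Ref.~\cite{hou}). For $0<\beta'\sqrt N<1$ and any $p>0$, with probability at least $1-N^{-p}$, all functions $f$ satisfy
\begin{equation}\label{eq:wpi}
\Var f\le CN\,\mathcal E(f)+N^{-p}\|f\|_\infty^2 .
\end{equation}
The inequality is stated there for one temperature and then applied along a whole annealing path. We use it in the same form, with constants uniform for $\beta'\sqrt N$ in a compact subset of $(0,1)$. Inserting $f=P_tE$ and using $\partial_t\Var(P_tE)=-2\mathcal E(P_tE)$ gives $\Gamma_{\beta'}(t)\le N^4(\erm^{-t/(CN)}+N^{-p})$. When Eq.~\eqref{eq:wpi} fails, we still have $\Gamma_{\beta'}\le N^4$ for regular instances. Therefore $\Ex[1_{\rm reg}\sqrt{\Gamma_{\beta'}(N^2)}]\le CN^{2-p/2}$. Integrating over $\beta'$ and applying Markov's inequality with large $p$ proves the corollary.

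\section{Conclusion and outlook}
We have shown that the thermal behavior of a short linear ramp ends at $\beta\sim1/N$, and that this limit comes from the schedule and not from the Hamiltonian. With a different schedule, the same annealer samples the Boltzmann distribution at $\beta\sim1/\sqrt N$ in polynomial time, without any knowledge of the instance.

The result has clear limits. The degree of the polynomial is large and the pulses must be precise, so the schedule is not a practical one. We claim no quantum speedup, since classical simulated annealing also samples efficiently at these temperatures~\cite{ekz,du,hou}. For Gaussian couplings, the sign of $\HSK$ must be reversible, as it is in QAOA. For bimodal couplings, the bound $b<1/4$ comes only from the classical input, and any better estimate of $\Gamma_\beta$ extends it through Eq.~\eqref{eq:main}. The restriction to even $N$, in contrast, is needed for our echo sequence. Removing it and finding the shortest schedule for a given temperature remain open problems.

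\appendix
\section{\label{app:short}Short-time limit}
In this appendix, averages and $L^p$ norms refer to random $J$ and independent, uniformly distributed $z$. The $u_{ij}$ are then independent signs. We set $x_i=a_i/\sqrt N$, and constants may depend on $\tau$. The concentration inequalities used can be found in Ref.~\cite{blm}.

\subsection{Amplitudes}
We write the amplitudes as $2^{-N/2}\erm^{-\irm Ts^2E(z)/2}\phi_s(z)$. The Schr\"odinger equation becomes
\begin{equation}\label{eq:phi}
\partial_s\phi_s(z)=\frac1{\sqrt N}\sum_iG_s(x_i)\,\phi_s(z^i),\qquad\phi_0=1,
\end{equation}
with $G_s(x)=\irm\tau(1-s)\erm^{\irm\tau s^2x}$. This evolution preserves the $L^2$ norm. Define
\begin{gather*}
F_s=\int_0^sG_{s'}\,\drm s',\qquad\Phi_s=\frac1{\sqrt N}\sum_iF_s(x_i),\\
\delta_i=\Phi_s(z^i)-\Phi_s(z),\quad B_s=\frac1{\sqrt N}\sum_iG_s(x_i)(\erm^{\delta_i}-1).
\end{gather*}
The trial function $\tilde\phi_s=\exp(\Phi_s+\int_0^s\Ex B_{s'}\,\drm s')$ solves Eq.~\eqref{eq:phi} up to the residual $\tilde\phi_s(\Ex B_s-B_s)$. We show that this vanishes in $L^2$, uniformly in $s$.

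A flip of spin $i$ sends $x_i$ to $-x_i$ and every other $x_l$ to $x_l-2u_{il}/\sqrt N$. As $F_s$ and $G_s$ have bounded derivatives, a Taylor expansion gives
\begin{equation*}
\delta_i=\frac{F_s(-x_i)-F_s(x_i)-2y_i+2m}{\sqrt N}+O(1/N),
\end{equation*}
where $y_i=N^{-1/2}\sum_lu_{il}F_s'(x_l)$ and $m=N^{-1}\sum_lF_s''(x_l)$. The quantity $\nu=1+\|u\|^2/N$ has bounded moments. From $|y_i|\le C\sqrt N$ and $\sum_i|y_i|^2\le CN\nu$, we obtain $|\delta_i|\le C$ and $\sum_i|\delta_i|^2\le C\nu$. Hence
\begin{align*}
B_s={}&\frac1N\sum_iG_s(x_i)\left[F_s(-x_i)-F_s(x_i)+2m\right]\\
&-\frac2{N^{3/2}}\sum_{i,l}G_s(x_i)u_{il}F_s'(x_l)+O(\nu/\sqrt N),
\end{align*}
and in particular $|B_s|\le C\nu$.

Reversing one sign $u_{kl}$ changes the first term by $O(N^{-3/2})$. It changes the second by at most
\begin{equation*}
CN^{-3/2}(1+|y_k|+|y_l|+|\tilde y_k|+|\tilde y_l|),
\end{equation*}
where $\tilde y$ is defined like $y$ with $G_s$ in place of $F_s'$. The squares of these changes sum to at most $C\nu/N$, so the Efron-Stein inequality gives $\Var B_s=O(1/N)$. Since all moments of $B_s$ are bounded, it follows that $\|B_s-\Ex B_s\|_4\to0$.

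Next, $\mathrm{Re}\,F_s$ is odd, so $\mathrm{Re}\,\Phi_s$ has mean zero. It changes by $O(1/N)$ when one sign is reversed, and McDiarmid's inequality shows that all its exponential moments are bounded. Thus $\|\tilde\phi_s\|_4\le C$, and the residual vanishes in $L^2$. Duhamel's formula yields $\|\phi_1-\tilde\phi_1\|_2\to0$ and therefore $\||\phi_1|^2-|\tilde\phi_1|^2\|_1\to0$. As $2\,\mathrm{Re}\,F_1=\ell$, this proves Eq.~\eqref{eq:resum}.

\subsection{Distance to thermal distributions}
Let $f$ be a real linear combination of $\ell(x)$ and $x$, and let $S_f=N^{-1/2}\sum_if(x_i)$. The fourth derivative of $\erm^{\irm S_f}$ with respect to one $u_{kl}$ is $O(N^{-5/2})$. Signs and Gaussians share their first three moments, so replacing the $u_{kl}$ by Gaussians one at a time changes $\Ex\erm^{\irm S_f}$ by $O(N^{-1/2})$.

For Gaussian $u$, the $x_i$ are jointly distributed as $\sqrt{1-2/N}\,g_i+g_0/\sqrt N$ with independent standard Gaussians $g_0,\dots,g_N$. Then $S_f=N^{-1/2}\sum_if(g_i)+g_0\,\Ex f'(g)+o(1)$ in probability. Consequently, the $S_f$ converge jointly to centered Gaussians with variances
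\begin{equation}\label{eq:var}
\Ex f(g)^2+[\Ex f'(g)]^2 .
\end{equation}
The identities $\Ex\cos pg=\erm^{-p^2/2}$ and $\Ex[\sin pg\,\sin qg]=\erm^{-(p^2+q^2)/2}\sinh pq$ give
\begin{equation*}
\Ex\ell'(g)=\Ex[g\,\ell(g)]=-\frac{\lambda_*}2,\qquad\Ex\ell(g)^2=\Omega+\frac{\lambda_*^2}4 .
\end{equation*}

Suppose first that $\lambda$ is finite, and write $\beta=\beta_N$. We have $\beta E=N\beta S_x/2$. The normalization $\bar Z=2^{-N}\sum_z\erm^{-\beta E}$ has mean $(\cosh\beta)^{N(N-1)/2}\to\erm^{\lambda^2/4}$. It concentrates, because
\begin{equation*}
\frac{\Ex\bar Z^2}{(\Ex\bar Z)^2}\le\Ex\,\erm^{\beta^2(\sum_iz_i)^2/2}\le(1-N\beta^2)^{-1/2}\to1 .
\end{equation*}
The densities $2^N\rho_z$ and $2^N\mu_\beta(z)$ therefore converge jointly to log-normal variables of mean one. For the former, this uses the bounded exponential moments of $S_\ell$. Since the densities also have mean one, they are uniformly integrable.

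The limits describe two shifted Gaussian distributions, whose distance is $\erf\sqrt{d^2/8}$, where $d^2$ is the variance of the difference of the log-densities. Eq.~\eqref{eq:var} with $f=\ell+\lambda x/2$ gives $d^2=\Omega+(\lambda-\lambda_*)^2/2$, which is Eq.~\eqref{eq:tv}.

Finally, $E/N$ has a limiting distribution under the disorder-averaged $\rho$. Under $\mu_{\lambda'/N}$ with fixed $\lambda'$, it tends to a Gaussian of mean $-\lambda'/2$ and variance $1/2$. The energy decreases stochastically with $\beta$, so $E/N$ diverges under $\mu_{\beta_N}$ if $\lambda=\pm\infty$. The distance then tends to one.

\section{\label{app:classes}Classes and echo sequence}
For Gaussian couplings, regularity follows from $\Ex|J_{ij}|<1$ and a Chernoff bound.

For bimodal couplings, consider a class $\Cl$ of even size whose internal couplings are uniformly distributed. Reversing $J_{ij}$ reverses exactly $\chi_i$ and $\chi_j$, so $\chi$ is uniform among the sign vectors with product one. By Hoeffding's inequality, both parts contain at least a third of $\Cl$ except with probability $4\erm^{-|\Cl|/18}$.

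Now fix $\chi$ with nonempty parts $\Cl'$ and $\Cl''$, and fix any couplings within the two parts. Eq.~\eqref{eq:chi} prescribes the row and column products of the block of couplings between $\Cl'$ and $\Cl''$. The prescribed row products multiply to $\prod_{i\in\Cl'}\chi_i=1$, and the same holds for the columns. There are thus exactly $2^{(|\Cl'|-1)(|\Cl''|-1)}$ admissible blocks, whatever the internal couplings are. Given $\chi$, the internal couplings of the two parts are therefore again independent and uniform. Induction and a union bound over fewer than $2^r$ splits prove the first part of Lemma~\ref{lem:classes}.

For the second part, let $i\ne j$ belong to the same class $\Cl$ of level $k$. Flipping both spins changes $H_k$ by $\Delta_k=-2\sum_l(u_{il}+u_{jl})$, where $l$ runs over $\Cl\setminus\{i,j\}$. Using $\erm^{\irm\pi u/2}=\irm u$ for $u=\pm1$ and the fact that $|\Cl|$ is even, we find
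\begin{equation*}
\erm^{-\irm\pi\Delta_k/4}=(-z_iz_j)^{|\Cl|-2}\prod_lJ_{il}J_{jl}=\chi_i\chi_j .
\end{equation*}
This phase does not depend on $z$, so conjugation by $\erm^{-\irm\pi H_k/4}$ multiplies $\sigma^y_i\sigma^y_j$ by $\chi_i\chi_j$. With $R=\erm^{-\irm\pi X/4}$ and $V_k=R\,\erm^{-\irm\pi H_k/4}R^\dagger$, we obtain
\begin{equation*}
V_k\,\sigma_i^z\sigma_j^z\,V_k^\dagger=\chi_i\chi_j\,\sigma_i^z\sigma_j^z .
\end{equation*}
Hence $H_{k+1}=\frac12(H_k+V_kH_kV_k^\dagger)$. Both terms are diagonal, which gives the exact identity
\begin{equation}
\erm^{-\irm\theta H_{k+1}}=\erm^{-\irm\theta H_k/2}\,V_k\,\erm^{-\irm\theta H_k/2}\,V_k^\dagger .
\end{equation}
It uses four evolutions under $H_k$ and four transverse pulses, all with angles independent of $J$. This completes the proof.

\section{\label{app:res}Resonances}
We first remove the dependence of the Boltzmann weight on the bonds of two spins $i$ and $i'$. Let $Y$ be the sum of $u$ over the $2N-3$ bonds touching them, and let $\mu^{\rm cav}$ be the Boltzmann distribution of the system without the two spins. Since $Y$ averages to zero over $z_i$ and $z_{i'}$, Jensen's inequality gives $\sum_{z_i,z_{i'}}\erm^{-\beta'Y}\ge4$. Therefore
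\begin{equation*}
\mu_{\beta'}(z)\le\tfrac14\,\mu^{\rm cav}(z)\,\erm^{-\beta'Y}.
\end{equation*}
Let $\Ex_0$ denote the average in which $J$ has its usual distribution, $z_i$ and $z_{i'}$ are uniform, and the other spins follow $\mu^{\rm cav}$. Under $\Ex_0$, the bonds touching $i$ or $i'$ are independent of $z$ and of all other bonds, so $\Ex_0\erm^{-2\beta'Y}\le\erm^{4b^2}$. The Cauchy-Schwarz inequality gives, for any $f(J,z)\ge0$,
\begin{equation}\label{eq:cav}
\Ex\braket{f}_{\beta'}\le\erm^{2b^2}\sqrt{\Ex_0f^2}.
\end{equation}

In case (b), we take $i'=j$. Under $\Ex_0$, the variable $\Delta_0$ is Gaussian with variance $8(N-2)$, so its density is bounded by one. For regular instances $|\theta\Delta_0|\le\pi$, and summing the geometric series gives $w_{ij}\le\min[1,4N/(Q|\Delta_0|)]$. Thus $\Ex_0[1_{\rm reg}w_{ij}^4]\le CN/Q$, and Eq.~\eqref{eq:cav} proves the claim.

In case (a), the classes depend on the couplings, so we need a change of couplings that preserves them. Let $\Cl_k(i)$ be the class of level $k$ containing $i$, and define the disjoint sets
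\begin{equation*}
S_k=\Cl_k(i)\setminus\left(\Cl_{k+1}(i)\cup\{j\}\right),\qquad0\le k<r .
\end{equation*}
For regular instances and large $N$, we have $|S_k|\ge3^{-r}N-1$, and $\Cl_r(i)$ contains a spin $i'\notin\{i,j\}$. It is therefore enough to bound, for each fixed $i'$, the probability of the event $A_{i'}$ that the instance is regular, $i'\in\Cl_r(i)$, and $\Delta_0=\dots=\Delta_r=0$.

Suppose that the instance is regular and $i'\in\Cl_r(i)$. Choose a subset of even size in each $S_k$, and reverse both $J_{il}$ and $J_{i'l}$ for every chosen $l$. By induction on the level, this leaves all classes up to level $r$ unchanged. Indeed, for $l\ne i,i'$, the product $\chi_l$ contains either both of $J_{il},J_{i'l}$ or neither. The products $\chi_i$ and $\chi_{i'}$ contain an even number of reversed factors.

These transformations form a group, which preserves the weights in $\Ex_0$ and changes no bond touching $j$. We condition on $z$ and on the orbit of $J$. The vectors $(u_{il})_{l\in S_k}$ are then independent for different $k$, and each is uniform subject to a prescribed product. Moreover,
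\begin{equation*}
\Delta_k-\Delta_{k+1}=-2\sum_{l\in S_k}u_{il}+\text{const},
\end{equation*}
where the constant involves only bonds touching $j$ and is fixed by the conditioning. A sum of $m$ signs with prescribed product takes any given value with probability at most $2/\sqrt m$. Hence $\Ex_01_{A_{i'}}\le CN^{-r/2}$. Applying Eq.~\eqref{eq:cav} and summing over $i'$ gives the bound $CN^{1-r/4}$ of Lemma~\ref{lem:res}.

\section{\label{app:err}Error estimate}
We now prove Theorem~\ref{thm:main}, whose first inequality is the standard bound on measurement statistics. Let $\epsilon=N^{-c}$ and $t_*=N^\kappa$. We assume that the instance is regular and that $N$ is large, so that $\beta\le1$. A dot denotes the derivative with respect to $\beta'$, and we suppress the index $\beta'$.

\subsection{Continuous evolution}
We have $\dot\psi=h\psi$ with $h=-(E-\braket E)/2$ and $|h|\le N^2/2$. Since $\dot h=-\frac12\Var E$, it follows that $\|\ddot\psi\|\le N^4$. Eq.~\eqref{eq:K} gives $\|\dot K\|\le N^2$. In the spirit of adiabatic theorems without a gap~\cite{avron}, we introduce a regularized version of $K^{-1}\dot\psi$,
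\begin{equation*}
\xi=\int_0^{t_*/2}\erm^{-tK}\dot\psi\,\drm t=\psi\int_0^{t_*/2}P_th\,\drm t ,
\end{equation*}
where the second form follows from Eq.~\eqref{eq:sim}. It satisfies
\begin{equation*}
K\xi=\dot\psi-\zeta,\qquad\zeta=\erm^{-t_*K/2}\dot\psi,\qquad\|\zeta\|=\tfrac12\sqrt{\Gamma(t_*)} .
\end{equation*}
Because $P_t$ contracts the maximum norm, $|\xi(z)|\le t_*N^2\psi(z)/4$ for every $z$. Because $K\ge0$, the derivative of $\erm^{-tK}$ has norm at most $t\|\dot K\|$, and so $\|\dot\xi\|\le t_*^2N^4$.

We set $\beta'=vt$ with $v=\epsilon/(8t_*^2N^4)$ and use the trial state $\varphi=\psi+\irm v\xi$. It obeys $|\varphi(z)|\le2\psi(z)$ and
\begin{equation*}
(\irm\partial_t-\tilde K)\varphi=\irm v\zeta-v^2\dot\xi-(M_1+M_2)\varphi .
\end{equation*}
Let $\tilde U$ be the propagator of $\tilde K_{vt}$ up to the time $\beta/v$. The two boundary terms $v\|\xi\|$ and the term with $\dot\xi$ contribute at most $2vt_*^2N^4=\epsilon/4$ to Duhamel's formula. Therefore
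\begin{align}
\|\tilde U\psi_0-\psi_\beta\|\le{}&\frac\epsilon4+\frac12\int_0^\beta\sqrt{\Gamma_{\beta'}(t_*)}\,\drm\beta'\nonumber\\
&+\frac1v\int_0^\beta\left(2\|M_1\|+\|M_2\varphi\|\right)\drm\beta' .\label{eq:duh}
\end{align}

By Eq.~\eqref{eq:M}, a polynomially large $n$ makes the contribution of $M_1$ smaller than $\epsilon/4$. For $M_2$, the Cauchy-Schwarz inequality over the pairs $i<j$ gives
\begin{align*}
\|M_2\varphi\|^2&\le\frac{N^2}2\sum_{i<j}\sum_z|\braket{z^{ij}|M_2|z}|^2|\varphi(z)|^2\\
&\le8n^2N^2\sum_{i<j}\braket{w_{ij}^2}_{\beta'} .
\end{align*}
Both $n$ and $1/v$ are polynomials in $N$ that are already fixed. By Lemma~\ref{lem:res}, we can choose a constant $r$ in case (a), or a polynomial $Q$ in case (b), such that
\begin{equation*}
\Ex\left[\frac{1_{\rm reg}}v\int_0^\beta\|M_2\varphi\|\,\drm\beta'\right]\le\frac{\epsilon^2}8 .
\end{equation*}
By Markov's inequality, the contribution of $M_2$ exceeds $\epsilon/4$ with probability at most $\epsilon/2$. Irregular instances have probability less than $\epsilon/2$ by Lemma~\ref{lem:classes}.

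\subsection{Conversion to pulses}
The constant in Eq.~\eqref{eq:Kt} only produces a phase. The rest is a sum of $\Lambda=O(nQ^{r+1})$ terms $f\,UOU^\dagger$. Here $O$ is $X$ or some $D(t_m)$, the unitary $U$ is a product of $O(4^r)$ pulses, and the real coefficients obey $|f|\le1$ and $|\dot f|\le N$.

For a time step $\delta$, the exponential of a term with $O=X$ is exactly a pulse sequence. For $O=D(t_m)$, we use the group commutator~\cite{lloyd95}
\begin{equation*}
\erm^{\irm\eta A}\erm^{\irm\eta A'}\erm^{-\irm\eta A}\erm^{-\irm\eta A'}=\erm^{-\irm\delta fD(t_m)}+O(\delta^{3/2}N^3),
\end{equation*}
with $A=X(t_m)$, $A'=\mathrm{sign}(f)X$ and $\eta=\sqrt{\delta|f|/2}$. Each factor consists of at most three pulses.

For $\delta\Lambda N^2\le1$, the product of these $\Lambda$ sequences reproduces one step of $\tilde U$ with an error of at most $C\delta^{3/2}\Lambda^2N^4$ in operator norm. This bound includes the splitting of the sum and the variation of the coefficients during the step. The total error is at most $C\delta^{1/2}\Lambda^2N^4/v$, which is below $\epsilon/4$ for an inverse-polynomial $\delta$.

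The sequence has $O(4^r\Lambda/(v\delta))$ pulses with polynomially bounded angles, none of which depends on $J$. Adding the last error to Eq.~\eqref{eq:duh} gives Eq.~\eqref{eq:main}.

\end{document}
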